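\documentclass[11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\Bbbk}
\newcommand{\SK}{\mathscr{K}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SM}{\mathscr{M}}
\newcommand{\SU}{\mathscr{U}}
\newcommand{\SX}{\mathscr{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
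\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\subset}{\subseteq}

\title{Principal Galois orders by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hartwig's theorem on principal Galois orders. One
interpolation formula, which isolates a single term of an element of a skew
monoid ring, yields both the Galois ring property and the finiteness condition
defining a Galois order. That finiteness condition in turn yields the canonical
simple Gelfand-Zeitlin modules, by linear algebra. The proof uses no
classification of bimodules, no determinants, no integral closures and no weight
space decompositions.
\end{abstract}

\maketitle

\subsubsection*{Notation}

Rings are unital and subrings contain the identity. If $A$ and $B$ are additive
subgroups of a ring and $X$ is an element, then $AB$ and $AXB$ are the sets of
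finite sums of products $ab$ and $aXb$ with $a\in A$, $b\in B$. A superscript
$G$ indicates the fixed points of a group $G$.

\section{Introduction}

\subsection{Principal Galois orders}

The Galois orders of Futorny and Ovsienko \cite{FO10} are subrings of the ring
$\SK$ of invariants in a skew monoid ring, subject to a finiteness condition
over a commutative subring $\Ga$. The motivating example is
$U(\mathfrak{gl}_n)$ with its Gelfand-Zeitlin subalgebra. Hartwig \cite{H20}
discovered that the finiteness condition is automatic when the generators,
regarded as operators, preserve $\Ga$. His applications to finite W-algebras,
orthogonal Gelfand-Zeitlin algebras and $U_q(\mathfrak{gl}_n)$ rest on the
following theorem.

\begin{Theorem}[{\cite[Thm.~1.1]{H20}}]\label{thm:main}
In the setting of Section \ref{sec:setting}, let $\SX\subset\SK$ be a set of
elements whose supports together generate the monoid $\SM$, and suppose that
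$X(\Ga)\subset\Ga$ for each $X\in\SX$. Write $\SU$ for the subring generated by
$\Ga$ and $\SX$.
\begin{enumerate}[{\rm (i)}]
\item The ring $\SU$ is a Galois $\Ga$-order in $\SK$.
\item The subring $\Ga$ of $\SU$ is maximal commutative.
\item Suppose that $\La$ is an algebra over a field $\K$ and that the elements
of $G$ and $\SM$ are $\K$-linear. Let $\xi:\Ga\to\K$ be a character. Then the
cyclic right $\SU$-submodule $\xi\SU$ of $\Ga^\ast=\Hom_\K(\Ga,\K)$ has a unique
simple quotient $V(\xi)$. It is a Gelfand-Zeitlin module, and
$V(\xi)_\xi\neq0$.
\end{enumerate}
\end{Theorem}

Such rings $\SU$ are the \emph{principal Galois orders}, and $V(\xi)$ is the
\emph{canonical} simple module attached to $\xi$. In \cite{H20} it is also
assumed that $\La$ is integrally closed and, in (iii), that $\La$ is finitely
generated over $\K$ with $\K$ algebraically closed of characteristic zero. We
will have no use for these assumptions. The purpose of this paper is to give a
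simpler proof of the theorem.

\subsection{Earlier proofs}

The proof in \cite{H20} consists of three separate arguments. To show that
$K\SU=\SK=\SU K$, where $K=\Frac\Ga$, it follows \cite{FO10}: the ring $\SK$ is
decomposed into simple $K$-bimodules, which are described by fixed fields of
stabilizers and shown to be pairwise non-isomorphic
\cite[Lem.~2.7, Prop.~2.9]{H20}. For the finiteness condition, a nonsingular
matrix $(\mu_j(\ga_i))$ is built by induction from Dedekind's independence
theorem, and its adjugate is used to bound denominators
\cite[Lem.~2.17, Thm.~2.21]{H20}. Part (ii) then follows by integral closedness.
For (iii), $\Ga$ is shown to be a Harish-Chandra subring, and one argues with
generalized weight spaces \cite[Prop.~2.5, Lem.~3.2, Thm.~3.3]{H20}, following
Early, Mazorchuk and Vishnyakova \cite{EMV17}.

Webster \cite[Sec.~2]{W24} carries the proofs of \cite{H20} over to flag orders.
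Hartwig \cite{H21} extends the theory to smash products with Hopf algebras, over
any field and without integral closedness. There the analogue of $K\SU=\SK$ is
part of the definition, and the order of the finite group is assumed to be
invertible. The most recent treatment we know is that of Schwarz
\cite[Sec.~3]{S26}. It removes the restriction on the order of the group, and it
retains both the bimodule decomposition and the adjugate matrix.

\subsection{Interpolation}

We replace the bimodule decomposition and the matrix by one formula
(Lemma \ref{lem:interpolation}). If $X=\sum_{\mu\in S}x_\mu\mu$ is supported on
a finite set $S\subset\SM$, then
\[
d_\mu x_\mu\mu\in\La X\Ga
\]
for certain nonzero $d_\mu\in\La$ that do not depend on $X$. Dividing by the
coefficient and taking a trace gives $K\SU=\SK$. Evaluating at $1$ gives
$d_\mu x_\mu\in\La$, and hence the finiteness condition. That condition already
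says that $\Ga$ acts locally finitely on $\xi\SU$, so the Harish-Chandra
property needs no separate proof. Finally, the simple quotient is unique because
a linear form can be separated from any finite-dimensional space of forms not
containing it.

Several ingredients come from earlier work. The operators that prove the formula
perform the elimination step in the usual proof of Dedekind's theorem. Products
of this kind, denoted $f^r_S$, occur in the theory of Futorny and Ovsienko
\cite{FO10}; see also \cite[Sec.~4]{S26}. Testing the Galois ring property after
extending scalars also goes back to \cite{FO10}, and our trace argument is
ordinary Galois descent. The idea of bounding denominators on a fixed finite
support is from \cite{H20}. Evaluation at $1$ is used to prove maximal
commutativity in \cite[Sec.~3]{H21} and \cite[Sec.~3]{S26}, and we claim nothing
new for part (ii). The construction of $V(\xi)$ is that of \cite{EMV17,H20}. Our
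contribution is to derive both halves of (i) from the single formula above, and
to deduce (iii) directly from the resulting finiteness.

\section{Galois orders}

\subsection{Invariants in skew monoid rings}\label{sec:setting}

Fix a commutative domain $\La$, a finite group $G\subset\Aut(\La)$ and a monoid
$\SM\subset\Aut(\La)$. Write $\Ga=\La^G$, $L=\Frac\La$ and $K=L^G$. The standing
hypotheses, taken from \cite{H20}, are:
\begin{align}
&\text{if $\mu,\nu\in\SM$ and $\mu\nu^{-1}\in G$, then $\mu=\nu$;}
  \tag{A1}\label{A1}\\
&\text{${}^g\mu:=g\mu g^{-1}$ lies in $\SM$ for all $g\in G$ and $\mu\in\SM$;}
  \tag{A2}\label{A2}\\
&\text{the $\Ga$-module $\La$ is noetherian.}
  \tag{A3}\label{A3}
\end{align}

The skew monoid ring $\SL=L\ast\SM$ consists of the finite formal sums
$X=\sum_{\mu\in\SM}x_\mu\mu$ with $x_\mu\in L$, multiplied by the rule
$\mu a=\mu(a)\mu$. The \emph{support} of $X$ is
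$\Supp X=\{\mu\mid x_\mu\neq0\}$. For a finite set $S\subset\SM$, the elements
with support in $S$ form the $L$-bimodule
\[
\SL_S=\bigoplus_{\mu\in S}L\mu=\bigoplus_{\mu\in S}\mu L.
\]
The formula $g(a\mu)=g(a)\,{}^g\mu$ defines an action of $G$ on the ring $\SL$,
and we set $\SK=\SL^G$. The field $L$ is a left $\SL$-module under
\emph{evaluation}, $X(a)=\sum_\mu x_\mu\,\mu(a)$.

We use two textbook facts \cite[Ch.~VI, \S1 and \S5]{L02}: the extension $L/K$
is finite Galois with group $G$, and the trace $\Tr=\sum_{g\in G}g$ maps $L$
onto $K$.

\begin{Lemma}\label{lem:separation}
We have $K=\Frac\Ga$, and distinct elements of $\SM$ have distinct restrictions
to $\Ga$.
\end{Lemma}

\begin{proof}
Let $a/b\in K$ with $a,b\in\La$. Multiplying $a$ and $b$ by
$\prod_{g\neq1}g(b)$, we may assume $b\in\Ga$, and then $a\in\La\cap K=\Ga$.

If $\mu,\nu\in\SM$ agree on $\Ga$, then $g=\nu^{-1}\mu$ fixes $K$ pointwise, so
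$g\in G$. Since $g=({}^g\mu)\nu^{-1}$, conditions \eqref{A2} and \eqref{A1} give
$g=1$.
\end{proof}

\subsection{The interpolation formula}

\begin{Lemma}\label{lem:interpolation}
Let $S\subset\SM$ be finite and let $\mu\in S$. There is a nonzero
$d_\mu\in\La$ such that
\begin{equation}\label{eq:key}
d_\mu x_\mu\mu\in\La X\Ga\qquad\text{for all }
X=\sum_{\lambda\in S}x_\lambda\lambda\in\SL_S.
\end{equation}
\end{Lemma}

\begin{proof}
For each $\nu\in S\setminus\{\mu\}$, Lemma \ref{lem:separation} provides
$\ga_\nu\in\Ga$ with $\mu(\ga_\nu)\neq\nu(\ga_\nu)$. The operator
\[
Y\longmapsto Y\ga_\nu-\nu(\ga_\nu)Y
\]
on $\SL$ preserves $\La X\Ga$ and multiplies the coefficient of each
$\lambda\in\SM$ by $\lambda(\ga_\nu)-\nu(\ga_\nu)$. In particular it removes the
term in $\nu$. Applying all these operators to $X$ in succession leaves
$d_\mu x_\mu\mu$, where
\[
d_\mu=\prod_{\nu\in S\setminus\{\mu\}}\big(\mu(\ga_\nu)-\nu(\ga_\nu)\big)\neq0.
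\qedhere
\]
\end{proof}

\subsection{Galois rings}

\begin{Definition}[\cite{FO10,H20}]
A ring $\SU$ with $\Ga\subset\SU\subset\SK$ is called a \emph{Galois $\Ga$-ring}
when $K\SU=\SK=\SU K$.
\end{Definition}

\begin{Proposition}[cf.\ {\cite[Prop.~4.1]{FO10}, \cite[Prop.~2.9]{H20}}]
\label{prp:ring}
Let $\SU$ be a ring with $\Ga\subset\SU\subset\SK$. If the supports of its
elements generate the monoid $\SM$, then $\SU$ is a Galois $\Ga$-ring.
\end{Proposition}

\begin{proof}
Let $X\in\SU$ and $\mu\in\Supp X$. Dividing \eqref{eq:key} by $d_\mu x_\mu$
gives $\mu\in L\SU$, so $\mu L\SU=L\mu\SU\subset L\SU$. Thus $L\SU$ is stable
under left multiplication by $L$ and by generators of $\SM$. It contains $1$, so
$L\SU=\SL$.

Choose $c\in L$ with $\Tr(c)=1$. Given $Y\in\SK$, write $cY=\sum_i a_iX_i$ with
$a_i\in L$ and $X_i\in\SU$. Since $Y$ and the $X_i$ are $G$-invariant, applying
$\sum_{g\in G}g$ gives $Y=\sum_i\Tr(a_i)X_i$. Hence $K\SU=\SK$.

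To obtain $\SU K=\SK$, it now suffices to show that $\ga^{-1}X\in\SU K$ for
$X\in\SU$ and $0\neq\ga\in\Ga$. The right $K$-vector space $\Ga XK$ lies in
$\SL_{\Supp X}$, so it has finite dimension. Left multiplication by $\ga$ is an
injective endomorphism of this space, and is therefore surjective. So
$\ga^{-1}X\in\Ga XK\subset\SU K$.
\end{proof}

\subsection{Galois orders}

\begin{Definition}[\cite{FO10,H20}]
A Galois $\Ga$-ring $\SU$ is called a \emph{Galois $\Ga$-order in $\SK$} when
its intersection with every finite-dimensional left $K$-subspace of $\SK$ is a
finitely generated left $\Ga$-module, and the same holds with right in place of
left.
\end{Definition}

Put $\SK_\Ga=\{X\in\SK\mid X(\Ga)\subset\Ga\}$. Because evaluation is a module
action, $\SK_\Ga$ is a subring of $\SK$ containing $\Ga$.

\begin{Proposition}\label{prp:finite}
For every finite $S\subset\SM$, the $\Ga$-bimodule $\SK_\Ga\cap\SL_S$ is
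noetherian as a left module and as a right module.
\end{Proposition}

\begin{proof}
Let $X\in\SK_\Ga\cap\SL_S$. For $a\in\La$ and $\ga\in\Ga$ we have
$(aX\ga)(1)=aX(\ga)\in\La$. Evaluating \eqref{eq:key} at $1$ therefore gives
$d_\mu x_\mu\in\La$ for all $\mu\in S$. As $\mu(\La)=\La$, this means that
\begin{equation}\label{eq:bound}
\SK_\Ga\cap\SL_S\;\subset\;\bigoplus_{\mu\in S}\La\,d_\mu^{-1}\mu
\;=\;\bigoplus_{\mu\in S}d_\mu^{-1}\mu\,\La .
\end{equation}
This direct sum is a free $\La$-module of finite rank on either side. By
\eqref{A3} it is a noetherian $\Ga$-module on either side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)(ii)]
The generators of $\SU$ lie in the ring $\SK_\Ga$, so $\SU\subset\SK_\Ga$.

\smallskip\noindent
(i): By Proposition \ref{prp:ring}, $\SU$ is a Galois $\Ga$-ring. Let $W$ be a
finite-dimensional left (or right) $K$-subspace of $\SK$, and let $S$ be the
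union of the supports of a basis. Then $W\cap\SU$ is a left (or right)
$\Ga$-submodule of $\SK_\Ga\cap\SL_S$, so it is finitely generated by
Proposition \ref{prp:finite}.

\smallskip\noindent
(ii): Suppose that $X\in\SU$ commutes with $\Ga$. Comparing coefficients in
$X\ga=\ga X$ gives $x_\mu(\mu(\ga)-\ga)=0$ for all $\mu\in\SM$ and $\ga\in\Ga$.
By Lemma \ref{lem:separation}, $x_\mu=0$ for $\mu\neq1$. Thus $X\in L$, and
$X=X(1)\in\Ga$.
\end{proof}

The next corollary and example are not needed for part (iii).

\begin{Corollary}[{\cite[Thm.~2.21]{H20}}]
The ring $\SK_\Ga$ is itself a Galois $\Ga$-order.
\end{Corollary}

\begin{proof}
We have $g(\mu(\ga))=({}^g\mu)(\ga)$ for $\ga\in\Ga$, so the sum of any
$G$-orbit in $\SM$ belongs to $\SK_\Ga$. Hence Theorem \ref{thm:main}(i) applies
with $\SX=\SK_\Ga$.
\end{proof}

\begin{Example}
As in \cite[Ex.~2.2]{H20}, let the symmetric group act on
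$\La=\C[t_1,\ldots,t_n]$, and let $\SM$ be generated by the shifts
$\mu_i:t_j\mapsto t_j+\delta_{ij}$. For $S=\{\mu_1,\ldots,\mu_n\}$ we can take
every $\ga_\nu$ in the proof of Lemma \ref{lem:interpolation} to be
$\frac12\sum_kt_k^2$. Then
\[
d_{\mu_i}=\prod_{j\neq i}(t_i-t_j).
\]
So the denominators allowed by \eqref{eq:bound} are those of Lagrange's
interpolation formula, which are also those of the Gelfand-Zeitlin formulas.
\end{Example}

\section{Gelfand-Zeitlin modules}

Let $\SU$ and $\K$ be as in Theorem \ref{thm:main}(iii). A \emph{character} is a
$\K$-algebra homomorphism $\xi:\Ga\to\K$.

\begin{Definition}
A right $\SU$-module $M$ is a \emph{Gelfand-Zeitlin module} if
$\dim_\K v\Ga<\infty$ for every $v\in M$. We write $M_\xi$ for the set of
vectors killed by some power of $\ker\xi$.
\end{Definition}

Each $X\in\SU$ acts on $\Ga$ as a $\K$-linear operator. Hence $\Ga^\ast$ is a
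right $\SU$-module under $(\tau X)(\ga)=\tau(X(\ga))$. A character $\xi$ is an
element of $\Ga^\ast$ satisfying
\begin{equation}\label{eq:weight}
\xi\ga=\xi(\ga)\,\xi\qquad\text{for all }\ga\in\Ga.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $X\in\SU$. Since $\Ga X\Ga\subset\SK_\Ga\cap\SL_{\Supp X}$, Proposition
\ref{prp:finite} gives $\Ga X\Ga=\sum_{i=1}^r\Ga X_i$ for some $X_i\in\SU$. By
\eqref{eq:weight}, $\xi X\Ga\subset\sum_{i=1}^r\K\,\xi X_i$. So $\xi\SU$ is a
Gelfand-Zeitlin module, and so is each of its quotients.

A submodule of $\xi\SU$ is proper exactly when it does not contain $\xi$. We
claim that the sum of two proper submodules $N$ and $N'$ is proper. Otherwise
$\xi=\tau+\tau'$ with $\tau\in N$ and $\tau'\in N'$. Now $\tau\Ga\subset N$ is a
finite-dimensional space of linear forms on $\Ga$ that does not contain $\xi$.
Hence these forms have a common zero $\ga\in\Ga$ with $\xi(\ga)=1$. For all
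$\beta\in\Ga$,
\[
(\tau\ga)(\beta)=\tau(\ga\beta)=(\tau\beta)(\ga)=0.
\]
Thus $\tau\ga=0$, and \eqref{eq:weight} gives $\xi=\xi\ga=\tau'\ga\in N'$, a
contradiction.

By the claim, the union of all proper submodules of $\xi\SU$ is a submodule. It
does not contain $\xi$, so it is the unique maximal submodule. Let $V(\xi)$ be
the quotient. The image of $\xi$ in $V(\xi)$ is nonzero, and by
\eqref{eq:weight} it lies in $V(\xi)_\xi$.
\end{proof}

\begin{Remark}
The proof of Lemma \ref{lem:separation} shows that $\nu^{-1}\mu\in G$ forces
$\mu=\nu$, so the monoid $\SM^{-1}$ also satisfies \eqref{A1} and \eqref{A2}. As
in \cite{H20}, one can therefore transport Theorem \ref{thm:main} along the
$G$-equivariant anti-isomorphism $L\ast\SM\to L\ast\SM^{-1}$,
$a\mu\mapsto\mu^{-1}a$. This gives the version for co-principal Galois orders
and left modules.
\end{Remark}

\end{document}
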